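\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{Extremal Positive Maps from $M_2$ to $M_4$ via Nodal Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
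We determine the extremal positive maps from $M_2(\CC)$ to $M_4(\CC)$, the smallest case in which indecomposable maps exist. The determinant of such a map defines a real curve of bidegree $(4,4)$. We show that the maps from which no decomposable map can be subtracted fall into four types: the determinant vanishes, is a square, has nine zeros, or has eight zeros. Such a map is extremal unless it is a sum of two maps of earlier types. For a general determinant with eight or nine zeros, these exceptions are nowhere dense. We give extremal examples of all four types.
\end{abstract}

\maketitle

\section{Introduction}

The problem of finding the extreme rays of the cone of positive maps $M_m\to M_n$ goes back to St\o rmer \cite{St}. The obvious ones are $X\mapsto VXV^*$ and $X\mapsto VX^TV^*$, and their sums are called decomposable. Every positive map is decomposable for $(m,n)=(2,2)$ and $(2,3)$, by St\o rmer and Woronowicz \cite{Wo1}. This fails for $(3,3)$ \cite{Ch} and for $(2,4)$ \cite{Wo1,Ta}. The problem gained importance when positive maps were recognized as entanglement witnesses \cite{HHH}. To our knowledge it has not been solved in any size where indecomposable maps exist.

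This paper treats the smallest such size, $(2,4)$, where our knowledge has rested on examples. Woronowicz \cite{Wo2} found an indecomposable extremal map, and Ha and Kye \cite{HK} extended it to a family of exposed maps. Hansen, Hauge, Myrheim and Sollid \cite{HHMS} took the classification of extremal witnesses as their goal. They expressed extremality through linear conditions at the zeros, and found numerically that typical extremal witnesses have finitely many zeros, unlike the earlier examples. Hansen and Myrheim \cite{HM} found numerically an optimal witness with eight zeros which lies inside a face bounded by a circle of extremal ones.

Our tool is the determinant. It has been used for real symmetric $3\times3$ matrices of ternary quadratic forms, where it is a plane sextic; see \cite{Qu,HaM,BS,BRSS}, and \cite{BK} for positive determinantal representations of plane curves. In our case it is a curve on a quadric, and the matrices with a given determinant have continuous moduli.

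We record a positive map $\phi\colon M_2\to M_4$ by the matrix $W(x)=\phi(xx^*)$, where $x\in\CC^2$, and call $W$ itself a \emph{positive map}. It is a positive semidefinite Hermitian matrix of forms of bidegree $(1,1)$ in $(x,\bar x)$. A \emph{linear column} is a column $v$ of four forms, all of bidegree $(1,0)$ or all of bidegree $(0,1)$. The obvious extremal maps are the \emph{squares} $vv^*$ (see \cite{Ma}). A nonzero positive map is \emph{bi-optimal} if no nonzero square can be subtracted from it without losing positivity. These are the optimal nondecomposable witnesses of \cite{LKCH}. An extremal map is either a square or bi-optimal.

The determinant $f=\det W$ is a nonnegative form of bidegree $(4,4)$ on the sphere $\PP^1(\CC)$. We say that $f$ \emph{has $k$ zeros} if each zero has the form $u^2+v^{2j}$ in real analytic coordinates, and the numbers $j$ add up to $k$. In that case $W$ determines two line bundles $L_1,L_2$ of degree $16-2k$ on a partial normalization of the complex curve $f=0$; see \S\ref{subsection: cokernel}. We write $a\lesssim b$ if $a\le cb$ on unit vectors $x$, for some constant $c>0$.

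\begin{thm}[Main Theorem]\label{theorem: main}
\textup{(1)} A positive map $W$ is bi-optimal if and only if $W(x)$ has rank at least $3$ for all $x\ne0$, and $W$ is of one of the following types.
\begin{enumerate}
\item[I.] $f=0$, the kernel of $W$ is spanned by a primitive column $y$ of bidegree $(1,2)$ or $(2,1)$, and $y^*v\neq0$ for every linear column $v\ne0$.
\item[II.] $f=g^2\ne0$ for a real form $g$ of bidegree $(2,2)$, and no linear column $v\ne0$ satisfies $|\adj(W)v|\lesssim|g|$.
\item[III.] $f$ has nine zeros.
\item[IV.] $f$ has eight zeros, and $H^0(L_1)=H^0(L_2)=0$.
\end{enumerate}

\textup{(2)} The extremal positive maps are the squares and the bi-optimal maps, with exactly the following exceptions: the maps of type II or III that are sums of two maps of type I, and the maps of type IV that are sums of two maps of types I--III. There are no exceptions in type II when every irreducible factor of $g$ changes sign.
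\end{thm}

In particular, an indecomposable extremal witness with only nondegenerate zeros has exactly eight or nine of them. The next result shows that the exceptions are rare.

\begin{thm}\label{theorem: generic}
Let $f$ be any nonnegative form of bidegree $(4,4)$ with nine zeros, or a member of a certain dense set of nonnegative forms with eight distinct zeros. The bi-optimal maps with determinant $f$ form a nonempty manifold of dimension $39$, and the extremal ones are open and dense in it.
\end{thm}

The proof of the Main Theorem has three steps. We first show that a map whose rank drops to $2$ at a single point is decomposable. This reduces every local question about $W$ to one about $f$. A count of conditions then shows that, apart from types I and II, the determinant must have eight, nine or ten zeros. Finally, ten zeros are excluded by topology: they give a vector bundle which descends along the branched double cover $\PP^1\times\PP^1\to\PP^2$, although its second Chern number would have to be odd. For Theorem \ref{theorem: generic} we deform a decomposable map of rank $3$. The genericity needed there comes from the periods of $K3$ double planes branched along nodal sextics \cite{YZ}.

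\begin{rmk}
The exceptions in Theorem \ref{theorem: main} are characterized, but we do not parametrize them. They do occur in type IV (Proposition \ref{proposition: example}). We do not know whether they occur in types II and III.
\end{rmk}

\noindent\textbf{Structure of the paper:}
In \S\ref{section: preliminaries} we collect the local facts about positive maps and nonnegative forms. Theorem \ref{theorem: main} is proved in \S\ref{section: classification}, and Theorem \ref{theorem: generic} in \S\ref{section: given}. In \S\ref{section: examples} we give extremal maps of all four types.

\section{Positive Maps and Nonnegative Forms}\label{section: preliminaries}

Replacing $\bar x$ by an independent variable $z$, we view forms of bidegree $(p,q)$ as sections of $\calO(p,q)$ on $Q=\PP^1\times\PP^1$. The real structure of $Q$ is $c(x,z)=(\bar z,\bar x)$, and its real points form the sphere. We write $\bar h$ for the conjugate form $\overline{h\circ c}$, and $M^*=\bar M^T$. Inequalities, and zeros of nonnegative forms, always refer to real points.

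The face generated by a positive map $W$ consists of the positive maps $W'\lesssim W$. Its relative interior consists of those which also satisfy $W\lesssim W'$. Its linear span is
\[
\calS(W)=\{W'\text{ Hermitian of bidegree }(1,1)\mid \pm W'\lesssim W\}.
\]
Thus $W$ is extremal if and only if $\calS(W)=\RR W$. If $W$ is bi-optimal, so is every nonzero member of its face.

\begin{thm}[St\o rmer \cite{St}, Woronowicz \cite{Wo1}]\label{theorem: woronowicz}
For $n\le3$, every positive map $M_2\to M_n$ is decomposable.
\end{thm}

\begin{lem}\label{lemma: rank}
If a positive map $W$ has rank at most $2$ at some real point, then it is decomposable.
\end{lem}

\begin{proof}
Put the point at infinity. In an affine coordinate $w$ we have $W=A+Bw+B^*\bar w+A'|w|^2$, and we may assume that the last two rows and columns of $A'$ vanish. The lower right $2\times2$ block of $W$ is then affine and semidefinite, hence constant. If it is singular, $W$ has a constant kernel vector and Theorem \ref{theorem: woronowicz} applies. Otherwise we may assume
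\[
W=\begin{pmatrix}S+PP^*&P\\P^*&I\end{pmatrix},
\]
where $P$ is affine in $w,\bar w$, and $S\ge0$ has degree at most $2$.

Homogenize $S$ with variables $t\in\RR^3$. For $\xi\in\CC^2$, write $\xi^*S(t)\xi=t^T\Psi(\xi)t$ with $\Psi(\xi)$ real symmetric. Then $\Psi$ is a positive map $M_2\to M_3$. So $\xi^*S\xi=\sum|t^Tu_j|^2$, with each $u_j$ linear in $\xi$ or in $\bar\xi$. Since $t$ is real, we may conjugate the terms of the first kind. Hence $S=NN^*$ with $N$ affine.

It follows that $W=GG^*$ with $G=G_0+G_1w+G_2\bar w$. The coefficient of $w^2$ gives $G_1G_2^*=0$. Let $\Pi$ be the orthogonal projection onto the image of $G_1^*$. The columns of $G\Pi=G_0\Pi+G_1w$ and of $G(I-\Pi)=G_0(I-\Pi)+G_2\bar w$ are linear columns, and $W$ is the sum of their squares.
\end{proof}

Suppose $W$ has rank $3$ at a real point $p$. We may assume that its leading $3\times3$ block $W_3$ is definite there. Let $y$ be the column, regular at $p$, with last entry $1$ and with the first three entries of $Wy$ equal to $0$. With $G=(e_1,e_2,e_3,y)$ we get
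\begin{equation}\label{equation: local}
G^*WG=\diag(W_3,\ f/\det W_3).
\end{equation}

\begin{lem}\label{lemma: local}
Let $W$ be a positive map of rank at least $3$ at every real point.
\begin{enumerate}
\item $vv^*\lesssim W$ if and only if $|\adj(W)v|^2\lesssim f$. Near a zero of $f$ this means $|y^*v|^2\lesssim f$.
\item $W'\in\calS(W)$ if and only if $|W'\adj W|^2\lesssim f$ and $|\tr(W'\adj W)|\lesssim f$. Near a zero of $f$ this means $|W'y|^2\lesssim f$ and $|y^*W'y|\lesssim f$.
\end{enumerate}
\end{lem}

\begin{proof}
The local statements are read off from \eqref{equation: local}. The same formula gives $\adj W\equiv\det(W_3)\,yy^*$ modulo $f$. The global statements follow by compactness.
\end{proof}

Now let $f\neq0$ be a nonnegative form with finitely many zeros, on $Q$ or on $\PP^2$. Its multiplicity at a zero is even. After blowing up that zero, the strict transform is again nonnegative with finitely many zeros. We repeat until no zeros are left. The process ends by embedded resolution, since a smooth real point of a reduced real curve is not isolated. We obtain a blow-up $\pi\colon Y\to Q$ (or $\PP^2$) with
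\[
\pi^*\{f=0\}=C+2D,\qquad D=\sum m_iE_i .
\]
Here the $E_i$ are the total transforms of the exceptional curves, the $2m_i$ are the multiplicities, and $C$ has no real points.

A regular germ $h$ satisfies $|h|^2\lesssim f$ exactly when $\pi^*h$ vanishes on $D$, and $|h|\lesssim f$ exactly when $\pi^*h$ vanishes on $2D$. The first requirement imposes at most
\[
\nu(f)=\sum\frac{m_i(m_i+1)}2
\]
linear conditions in all. The form $f$ has $k$ zeros, in the sense of the introduction, when there are $k$ blow-ups and every $m_i$ equals $1$.

\section{Classification of Bi-optimal and Extremal Maps}\label{section: classification}

\subsection{Forms with many zeros}

In this subsection $l$ denotes a form of bidegree $(1,0)$.

\begin{lem}\label{lemma: zeros}
Let $f\ne0$ be a nonnegative form on $Q$ with finitely many zeros.
\begin{enumerate}
\item If $f$ has bidegree $(2,2)$, then $\nu(f)\le2$ or $f=|l|^4$.
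\item If $f$ has bidegree $(4,4)$, $\nu(f)\ge8$ and $f\neq|l|^8$, then $f$ has $k$ zeros and one of the following holds:
\begin{enumerate}
\item $f$ is irreducible over $\CC$, $k=8$ or $9$, and $C$ is smooth of genus $9-k$;
\item $f=|g|^2$ with $g$ irreducible of bidegree $(2,2)$, and $k=8$;
\item $f=|g|^2$ with $g$ irreducible of bidegree $(3,1)$, and $k=8$ or $10$.
\end{enumerate}
In case (b), and for $k=10$, the two components of $C$ are disjoint.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with a nonnegative ternary form $F$ with finitely many zeros. If $\deg F=2$, then $\nu(F)\le1$. If $\deg F=4$, we claim $\nu(F)\le4$. By Hilbert's theorem \cite{Hi}, $F=\sum q_j^2$ with real conics $q_j$. If these are proportional, then $F$ is the square of a semidefinite conic and $\nu(F)\le3$. Otherwise they have no common factor, since a common line would be real. They then give sections of $\pi^*\calO(2)(-D)$ with no common real zero and no fixed component. So this class is nef, and $\sum m_i^2\le4$.

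Let $f$ have bidegree $(d,d)$ and a zero of multiplicity $2m$. Blow up this zero and contract the two rulings through it, which no longer have real points. This turns $f$ into a ternary form $F$ of degree $2d-2m$, and $\nu(f)=m(m+1)/2+\nu(F)$. If $m=d$, then $f=|l|^{2d}$. This proves (1). For $d=4$ and $m=2$ or $3$ it gives $\nu(f)\le7$. So in (2) every $m_i$ is $1$, and $f$ has $k\ge8$ zeros.

Each real irreducible factor of $f$ may be taken nonnegative. Hence each zero of $f$ lies on exactly one factor, and that factor is not repeated. Consider a factor of bidegree $(a,a)$. If it is irreducible over $\CC$, it has at most $(a-1)^2$ zeros by the genus formula. Otherwise it is $|g|^2$, with $g$ irreducible of bidegree $(p,q)$ and $p+q=a$. If it then has $j$ zeros, the strict transforms of $g=0$ and $\bar g=0$ have intersection number $p^2+q^2-j$. This number is nonnegative, and it is even because they meet only at non-real points.

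So for $a=1,2,3$ a factor has at most $1,2,5$ zeros respectively. A real reducible $f$ therefore has at most $6$, and the list follows. In case (a), $C$ has arithmetic genus $9-k\le1$ and its singular points come in conjugate pairs, so it has none.
\end{proof}

\subsection{The cokernel line bundle}\label{subsection: cokernel}

Let $W$ be a positive map whose determinant has $k\ge8$ zeros, and let $Z=\{f=0\}$. At a point of corank $r$, the determinant of a semidefinite matrix has multiplicity at least $2r$. So $W$ has rank at least $3$ at all real points. As usual for determinantal representations \cite{Be}, we define a sheaf $L$ on $Z$ by
\begin{equation}\label{equation: cokernel}
0\to\calO(-1,-1)^4\xrightarrow{\ W\ }\calO^4\to L\to0 .
\end{equation}
It is invertible at the real points and at the smooth points of $Z$. Since $\chi(L)=4$ and $p_a(Z)=9$, it has degree $12$. On $C$ we put
\[
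L_1=\pi^*L(1,0)(-D),\qquad L_2=\pi^*L(0,1)(-D).
\]
They have degree $16-2k$. They are line bundles, except possibly in case (c) of Lemma \ref{lemma: zeros} with $k=8$, and in case (b) with $C$ singular. In those cases they are torsion-free of rank one, which makes no difference below.

\begin{lem}\label{lemma: sections}
The map $W$ is bi-optimal if and only if $H^0(L_1)=H^0(L_2)=0$.
\end{lem}

\begin{proof}
Let $J=\pi_*\calO_Y(-D)$. Here $D$ is the relative canonical divisor, so $R\pi_*\calO_Y(D)=\calO_Q$. Since $-D-C=D-\pi^*Z$, we get $J/(f)=\pi_*\calO_C(-D)$.

Near a real zero, $L$ is trivialized by $v\mapsto y^*v$. By Lemma \ref{lemma: local}, a column $v$ of bidegree $(1,0)$ satisfies $vv^*\lesssim W$ exactly when its image lies in $J\cdot L(1,0)=\pi_*L_1$. By \eqref{equation: cokernel}, the map $H^0(\calO(1,0))^4\to H^0(L(1,0))$ is bijective. The same argument applies in bidegree $(0,1)$.
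\end{proof}

\begin{prop}\label{proposition: ten}
If $f$ has ten zeros, then $W$ is not bi-optimal.
\end{prop}

\begin{proof}
Write $f=|g|^2$ with $g$ of bidegree $(3,1)$. The curve $\Gamma=\{g=0\}$ is smooth and rational, and it meets $\bar\Gamma$ only at real points. Let $d=\deg L|_\Gamma$. On the two components of $C$, the degrees of $L_1$ are $(d-9,5-d)$ and those of $L_2$ are $(d-7,3-d)$. By Lemma \ref{lemma: sections}, $W$ can be bi-optimal only if $d=6$. We show that $d$ is odd.

Let $\calE$ be the kernel of $\calO(1,0)^4\to L(1,0)|_\Gamma$. It is a vector bundle on $Q$ with $c_1=(1,-1)$ and $\chi=6-d$. By Riemann--Roch $\chi=3-c_2$, so $c_2(\calE)=d-3$.

The formula $h(a,b)=aWb^*$ defines a nondegenerate sesquilinear pairing between the fibres $\calE^\vee_p$ and $\calE^\vee_{c(p)}$ for every $p\in Q$. Off $Z$ this is clear. At a non-real point of $\Gamma$ it holds because the image of $W$ is $\calE$ and $c(p)\notin\Gamma$. Points of $\bar\Gamma$ follow by Hermitian symmetry. At a real zero, a frame of $\calE^\vee$ is $e_1^*,e_2^*,e_3^*,g^{-1}y^*$. By \eqref{equation: local} its Gram matrix is $\diag(W_3,1/\det W_3)$. So $h$ is positive definite at all real points.

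Choose a smooth Hermitian metric on $\calE^\vee$, and define linear isomorphisms $T_p\colon\calE^\vee_p\to\calE^\vee_{c(p)}$ by $\langle T_pa,b\rangle=h(a,b)$. Then $T_{c(p)}$ is the adjoint of $T_p$. So the unitary polar parts $U_p$ satisfy $U_{c(p)}=U_p^{-1}$, and $U_p$ is the identity for real $p$. Thus $c$ lifts to a linear involution of $\calE^\vee$ which is trivial over the fixed points. The invariant continuous sections span every fibre, so $\calE^\vee$ is pulled back from $Q/c$.

Now $Q/c\cong\mathrm{Sym}^2\PP^1=\PP^2$, and the quotient map has degree $\pm2$. Hence $c_2(\calE)$ is even, and $d$ is odd.
\end{proof}

\subsection{The four types and their faces}

\begin{proof}[Proof of Theorem \ref{theorem: main}]
(1) A map of one of the four types is bi-optimal, by Lemma \ref{lemma: local} for types I and II, and by Lemma \ref{lemma: sections} for types III and IV. In type III we use that $C\cong\PP^1$ and $\deg L_i=-2$.

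Conversely, let $W$ be bi-optimal. By Lemma \ref{lemma: rank}, it has rank at least $3$ at all real points. The side conditions in the list follow from Lemmas \ref{lemma: local} and \ref{lemma: sections}, so we only have to determine $f$, and $y$ when $f=0$. The linear columns of each bidegree form a space of dimension $8$. Hence the requirement $vv^*\lesssim W$ must impose at least $8$ conditions on each space.

Suppose $f=0$. Then $\adj W=a\,yy^*$, with $y$ primitive of some bidegree $(p,q)$ and $p+q\le3$. The requirement is $y^*v=0$. So $(p+2)(q+1)\ge8$ and $(p+1)(q+2)\ge8$. This leaves $(1,2)$ and $(2,1)$.

Suppose $f\ne0$ has infinitely many zeros and is not a square. A factor with infinitely many zeros changes sign, so it occurs to an even power. Hence $f=\ell^2f'$, where $\ell=0$ is a circle and $f'$ has bidegree $(2,2)$. Since $f'$ is not a square, it has finitely many zeros, and $\nu(f')\le2$ by Lemma \ref{lemma: zeros}.

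Parametrize the circle by real $x$. Along it $\adj W$ has rank one and degree $6$, so the kernel of $W$ is spanned by a column $y_0$ of degree at most $3$. The binary form $y_0^*v$ has degree at most $4$, so its vanishing imposes at most $5$ conditions. If it vanishes, then locally $y^*v=\ell h$, and $|h|^2\lesssim f'$ imposes at most $2$ more. This gives at most $7$ conditions, a contradiction.

Suppose $f\neq 0$ has finitely many zeros. Then $\nu(f)\ge8$. By Lemma \ref{lemma: zeros} and Proposition \ref{proposition: ten}, either $f=|l|^8$ is a square, or $f$ has eight or nine zeros.

(2) The listed exceptions are not extremal, since their summands have a different type. Conversely, let $W$ be bi-optimal and not extremal. Then $W=W_a+W_b$, where the summands are nonzero and lie on the relative boundary of the face of $W$. Both are bi-optimal. Let $W'$ be either of them, and put $f'=\det W'\le f$.

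If $f=0$, then $W'$ and $W$ have rank $3$ everywhere and the same kernel. So $W\lesssim W'$, which is impossible on the boundary. Thus every map of type I is extremal.

Let $f\neq0$. The eigenvalues of $W^{-1}W'$ are at most $1$ and have product $f'/f$. So $f\lesssim f'$ would give $W\lesssim W'$. Therefore
\begin{equation}\label{equation: boundary}
f'\le f\quad\text{and}\quad f\not\lesssim f' .
\end{equation}

In type III, $f'$ defines a section of $\calO_Y(C)$, where $C$ is irreducible with $C^2=-4$. So $f'$ is a multiple of $f$. In type II, the counts in part (1) leave three possibilities: every factor of $g$ changes sign, or $f=\ell^2|l|^4$, or $f=|l|^8$. In each of them $f'\le f$ forces $f'$ to be a multiple of $f$, by comparing orders of vanishing along real curves and at the point $l=0$. So in types II and III, \eqref{equation: boundary} gives $f'=0$. Both summands have type I.

In type IV, suppose that $f'$ also has eight zeros. Since $f'\le f$, induction on the blow-ups shows that these are the same eight, possibly infinitely near, points. Then $f'/f$ has no real zero on $Y$, contrary to \eqref{equation: boundary}. So both summands have types I--III.

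Finally, let $W$ have type II, with every factor of $g$ changing sign, and suppose $W=W_a+W_b$ with summands of type I. The parallel sum $M=W_aW^{-1}W_b$ satisfies $0\le M\le W_a$ and has generic rank $2$. The entries of $fM$ are forms bounded by a multiple of $f$, so they are divisible by $f$. Thus $M$ is a nonzero positive map in the face of $W$. It is decomposable by Lemma \ref{lemma: rank}, a contradiction.
\end{proof}

\section{Maps with a Given Determinant}\label{section: given}

\subsection{Deforming a map of rank three}

\begin{lem}\label{lemma: arc}
Let $W_0$ be a positive map of rank $3$ at every real point, with $\adj W_0=a\,yy^*$ for a constant $a>0$. Suppose every real form of bidegree $(4,4)$ equals $y^*W'y$ for some Hermitian $W'$. Then for each nonnegative $f$ there is an analytic arc $W_\ve=W_0+\ve W_1+\cdots$ with $\det W_\ve=\ve af$. It satisfies $y^*W_1y=f$, and $W_\ve$ is positive for small $\ve>0$.
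\end{lem}

\begin{proof}
The differential of $\det$ at $W_0$ is $W'\mapsto a\,y^*W'y$, so the implicit function theorem gives the arc. Three eigenvalues of $W_\ve$ stay positive, and the determinant is nonnegative.
\end{proof}

For the rest of this section we take
\[
y=(1,w,w^2,w^3)^T,\qquad U=(\bar we_1-e_2,\ \bar we_2-e_3,\ \bar we_3-e_4),\qquad W_0=UHU^*,
\]
where $H$ is a constant positive definite $3\times3$ matrix. Here $y$ has bidegree $(3,0)$, $U$ has bidegree $(0,1)$, and $y^*U=0$. The matrix $W_0$ has rank $3$ on all of $Q$, and $\adj W_0=\det(H)\,yy^*$. The forms $y^*W'y$ span all monomials, so Lemma \ref{lemma: arc} applies. After rescaling, we see that every nonnegative form of bidegree $(4,4)$ is the determinant of a positive map.

\begin{prop}\label{proposition: nine}
If $f$ has nine zeros, then $W_\ve$ is extremal for small $\ve>0$.
\end{prop}

\begin{proof}
On $C\cong\PP^1$ the matrix $W_\ve$ has constant rank $3$. Let $\calR_\ve\subset\calO_C^4$ be its kernel and $\calI_\ve\subset\calO_C(1,1)^4$ its image. We have $\calR_0=\calO_C(-3,0)$ and $\calI_0=\calO_C(1,0)^3$. So the bundle $\mathcal Hom(\calR_\ve,\calI_\ve)(-D)$ equals $\calO_{\PP^1}(-2)^3$ at $\ve=0$. By semicontinuity it has no sections for small $\ve$.

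Let $W'\in\calS(W_\ve)$. By Lemma \ref{lemma: local}, the map $W'\colon\calR_\ve\to\calO_C(1,1)^4$ vanishes on $D$, and its reduction modulo $\calI_\ve$ vanishes on $2D$. This reduction is a section of a line bundle of degree $32$, while $2D\cdot C=36$. So it is zero, and then $W'$ kills $\calR_\ve$.

Hence $f$ divides $W'\adj W_\ve$. Comparing bidegrees, we get $W'=TW_\ve$ with $T$ constant. The eigenvalues of $T$ are real; let $\lambda$ be the least. Then $W'-\lambda W_\ve$ is a positive map in the face of $W_\ve$, with image in a fixed hyperplane. It is decomposable by Theorem \ref{theorem: woronowicz}. Since $W_\ve$ is bi-optimal, it is zero.
\end{proof}

\subsection{Eight zeros and periods of $K3$ surfaces}

Let $f$ have eight distinct zeros $p_1,\dots,p_8$. Then $K_Y^2=0$ and $C\in|-2K_Y|$. Let $V$ be the space of real forms of bidegree $(4,4)$ singular at the $p_i$, so that $V\otimes\CC=H^0(-2K_Y)$.

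The system $|-2K_Y|$ has no base points. In case (b) of Lemma \ref{lemma: zeros}, the components of $C$ are disjoint anticanonical curves. In the other cases an anticanonical curve exists by counting conditions. It has no component in common with $C$, by bidegree, and so is disjoint from $C$.

We use the following consequence of \cite[Theorem 1.1]{YZ}, which says that the period map of each irreducible family of all plane sextics with a given number of nodes is an open embedding of its moduli space. Outside countably many proper subvarieties of such a family, every algebraic class on the associated $K3$ double cover is fixed by the covering involution.

\begin{lem}\label{lemma: periods}
The forms for which $Y$ has no $(-2)$-curve are dense among the nonnegative forms with eight distinct zeros.
\end{lem}

\begin{proof}
After moving $f$ slightly in $V$, we may assume that $C$ is smooth and transverse to the strict transforms of the two rulings through $p_1$. Contract these two curves and $E_2,\dots,E_8$. The image of $C$ is a real plane sextic with nine nodes, and $Y$ is the blow-up of its nodes. Reversing the construction, nearby real sextics with nine nodes give nearby nonnegative forms with eight zeros.

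The variety of sextics with nine nodes is smooth, so no open piece of its real locus is covered by countably many proper subvarieties. We may therefore assume that every algebraic class on the double cover of $Y$ branched along $C$ is invariant. A $(-2)$-curve on $Y$ would be disjoint from $C$. Its preimage would consist of two disjoint $(-2)$-curves exchanged by the involution, and their classes would not be invariant.
\end{proof}

Assume from now on that $Y$ has no $(-2)$-curve. Put $\calN=\calO_Y(4,0)(-D)$. The $p_i$ lie on distinct rulings, so $H^0(\calN)=0$, and $H^1(\calN)=\CC^8/H^0(\calO(4,0))$ has dimension $3$. Consider
\begin{equation}\label{equation: delta}
0\to\calN^3\xrightarrow{\ U\ }\calO_Y(4,1)(-D)^4\xrightarrow{\ y^*\ }\calO_Y(4,4)(-D)\to0 .
\end{equation}
Its connecting map sends $F\in V\otimes\CC$ to an element $\delta(F)$ of $H^1(\calN)^3$, which we regard as a $3\times3$ matrix. Explicitly, write $F=y^*u$ with $u$ of bidegree $(4,1)$, and $u(p_i)=U(p_i)\xi_i$. Then $\delta(F)$ is the class of $(\xi_i)$, up to a fixed sign.

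\begin{lem}\label{lemma: delta}
The map $\delta$ is injective on $V\otimes\CC$, and $\delta(F)$ is invertible for general $F$.
\end{lem}

\begin{proof}
The three components of the extension class of $0\to\calO(0,-1)^3\to\calO^4\to\calO(0,3)\to0$ form a basis of $H^1(Q,\calO(0,-4))$, since $\calO(0,-1)$ is not a summand of $\calO^4$. This group equals $H^1(Y,\calN(2K_Y))$. So $\delta(F)$ is the matrix of multiplication by $F$ from $H^1(\calN(2K_Y))$ to $H^1(\calN)$. Its kernel is $H^0(\calN|_{C_F})$, where $C_F\in|-2K_Y|$ is the divisor of $F$.

Every component of $C_F$ is orthogonal to the nef class $-K_Y$. By adjunction, the Hodge index theorem and the absence of $(-2)$-curves, it has class $-K_Y$ or $-2K_Y$. So $C_F$ has at most two components, counted with multiplicity, and $\calN$ has degree $0$ on each. The kernel therefore has dimension at most $2$, and $\delta(F)\ne0$.

If the kernel were nonzero for general $F$, then $\calN$ would be trivial on the general fibre of the fibration defined by $|-2K_Y|$. It would then be a multiple of $K_Y$. But $\calN$ has self-intersection $-8$.
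\end{proof}

We call $f$ \emph{general} if $Y$ has no $(-2)$-curve, $C$ is smooth, and $\delta(f)$ is invertible. By the last two lemmas, the general forms are dense.

\begin{prop}\label{proposition: eight}
If $f$ is general, then for a suitable $H$ the map $W_\ve$ is extremal for small $\ve>0$.
\end{prop}

\begin{proof}
We have $\dim V\le3$, since $\calO_C(C)$ is trivial and $C$ has at most two components. Consider the real space of matrices $\Theta=\delta(F)\delta(f)^{-1}$ with $F\in V$. It contains $I$. For a nonscalar $\Theta$, the definite $H$ for which $\Theta H$ is Hermitian form a set of dimension at most $5$, because they are block diagonal for the eigenspaces of $\Theta$. Modulo $\RR I$ and scaling, $\Theta$ depends on at most one parameter. Since $H$ has $9$ parameters, we can choose it so that $\Theta H$ is Hermitian only for scalar $\Theta$.

By Lemma \ref{lemma: local}, $\calS(W_\ve)$ is defined by the linear conditions
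\[
(W'\adj W_\ve)(p_i)=0,\qquad \tr(W'\adj W_\ve)\in V .
\]
They are analytic in $\ve$, also at $\ve=0$. If the proposition fails, the solutions over the ring of convergent power series form a saturated module of rank at least $2$. So there is a solution $W'_\ve=W'_0+\ve W'_1+\cdots$ with $W'_0\notin\RR W_0$.

At $\ve=0$, the column $W'_0y$ vanishes at the $p_i$, and $F=y^*W'_0y$ lies in $V$. Hence $\delta(F)=0$, and so $F=0$. By \eqref{equation: delta} and $H^0(\calN)=0$, we get $W'_0y=0$. It follows that $W'_0=USU^*$ for a constant Hermitian matrix $S$.

Put $F'=y^*W'_1y$. Then
\[
\det(W_\ve+sW'_\ve)=\ve\det(H+sS)\,(f+sF')+O(\ve^2).
\]
Differentiating at $s=0$ shows that $F'\in V$.

Let $y_i(\ve)$ be an analytic kernel vector of $W_\ve(p_i)$ with $y_i(0)=y(p_i)$. It is also killed by $W'_\ve(p_i)$. With $\eta_i=-U(p_i)^*\dot y_i(0)$, the terms of order $\ve$ give
\[
(W_1y)(p_i)=U(p_i)H\eta_i,\qquad (W'_1y)(p_i)=U(p_i)S\eta_i .
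\]
Therefore $\delta(F')=SH^{-1}\delta(f)$. By the choice of $H$, the matrix $SH^{-1}$ is scalar. So $W'_0\in\RR W_0$, a contradiction.
\end{proof}

\subsection{Density of extremal maps}

\begin{proof}[Proof of Theorem \ref{theorem: generic}]
Let $f$ have nine zeros, or be general with eight. Then $Z$ is smooth away from its real points. Let $\calX$ be the variety of complex $4\times4$ matrices of $(1,1)$-forms with determinant $f$ and with rank at least $3$ on all of $Q$. If $Z$ has two components, we also require that $L$ have degree $6$ on each. This holds for bi-optimal maps by Lemma \ref{lemma: sections}, because both components of $C$ have genus one. The bi-optimal maps with determinant $f$ form an open subset of the Hermitian points of $\calX$.

We claim that $\calX$ is smooth of dimension $64-25=39$. Let $L'$ be the cokernel of $W^T$. The adjugate identifies $L\otimes L'$ with $\calO_Z(3,3)$. Modulo $f$, the differential of $\det$ is the composite
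\[
H^0(\calO(1,1))^{16}\to H^0(L(1,1))^4\to H^0(L\otimes L'(1,1)).
\]
The first map is onto by \eqref{equation: cokernel}. The second is onto because the kernel of the underlying sheaf map is a quotient of $L^4$, and $H^1(L)=0$. The form $f$ itself is also in the image of the differential. This proves the claim.

Next, $W\mapsto L$ maps $\calX$ to a component of $\mathrm{Pic}(Z)$, which is irreducible of dimension $9$. By \eqref{equation: cokernel}, the nonempty fibres are orbits under $W\mapsto AWB$ with $\det A\det B=1$. This group is connected, and its orbits have dimension at most $30$. So every component of $\calX$ dominates, and any two components share an orbit. Being smooth, $\calX$ is irreducible.

The conditions of Lemma \ref{lemma: local}(2) complexify to a linear system depending algebraically on $W\in\calX$: the matrices $W'\adj W$ and $(\adj W)W'$ vanish on $D$, and $\tr(W'\adj W)$ vanishes on $2D$. The locus where it has two independent solutions is Zariski closed. It is a proper subset by Propositions \ref{proposition: nine} and \ref{proposition: eight}. Hence it is nowhere dense in the Hermitian points, which form a totally real submanifold of dimension $39$.
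\end{proof}

\section{Examples}\label{section: examples}

\subsection{Types I, II and III}

\begin{ex}\label{example: one}
The following map resembles those of \cite{Wo2,HK}. With $t=|w|^2$, put
\[
W_0=\begin{pmatrix}1+t&w&0&0\\ \bar w&2t&w&0\\0&\bar w&1&w\\0&0&\bar w&1+2t\end{pmatrix},\qquad
y=\begin{pmatrix}w\\-1-t\\ \bar w(1+2t)\\-\bar w^2\end{pmatrix}.
\]
The leading minors are $1+t$, $t+2t^2$, $t^2$ and $0$. So $W_0$ is positive, and $\adj W_0=yy^*$. Sorting by weight under rotations of $w$, we see that the eight polynomials $y_j,wy_j$ are independent, and so are $y_j,\bar wy_j$. Hence no square can be subtracted. So $W_0$ has type I and is extremal.
\end{ex}

\begin{ex}
Keep $W_0$ and $y$ from Example \ref{example: one}. For $v$ of bidegree $(1,0)$, the forms $y^*v$ fill $H^0(\calO(3,1))$. So Lemma \ref{lemma: arc} applies to $W_0$. For $v$ of bidegree $(0,1)$, they fill a hyperplane of $H^0(\calO(2,2))$. Choose a real form $g$ outside this hyperplane which defines a smooth curve with real points, and take $f=g^2$.

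No linear column $v\ne0$ is orthogonal to $\ker W_0$ along the real curve $g=0$. Finitely many points of the curve detect this, so it remains true for $W_\ve$. Hence $W_\ve$ has type II for small $\ve>0$, and it is extremal by Theorem \ref{theorem: main}.
\end{ex}

\begin{ex}
The form $g=\bar w(w^3-\frac14)-w^2$ is irreducible of bidegree $(3,1)$. It vanishes at $0$ and at the nine points $t\omega^j$, where $t^3-t=\frac14$ and $\omega=e^{2\pi i/3}$. So $|g|^2$ has ten distinct zeros, and they are nondegenerate. They impose independent conditions on forms of bidegree $(4,4)$, because these restrict onto a complete system of degree $16$ on the rational curve $g=0$.

The ten local minima of $|g|^2$ can therefore be varied independently. Raising one of them gives a nonnegative form with nine zeros. By Proposition \ref{proposition: nine}, it is the determinant of an extremal map of type III.
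\end{ex}

\subsection{A family of type IV}

Real forms of bidegree $(1,1)$ are the affine functions of the unit vector $n=(\zeta,s)\in\CC\times\RR$. For positive $\alpha,\beta,\gamma$ with $\alpha^2+\beta^2+\gamma^2=1$, put
\[
m(n)=\begin{pmatrix}\alpha\zeta&s\\ \gamma\bar\zeta&\beta\zeta\end{pmatrix},\qquad
W=\begin{pmatrix}I&m\\m^*&I\end{pmatrix}.
\]
Since $\tr(m^*m)=|n|^2$, the map $W$ is positive and $f=|\det m|^2$. The second case below is an exact instance of the kind of face observed numerically in \cite{HM}.

\begin{prop}\label{proposition: example}
The map $W$ has type IV. It is extremal if $\alpha\ne\beta$. If $\alpha=\beta$, then $\dim\calS(W)=3$.
\end{prop}

\begin{proof}
The smooth conic $\det m=\alpha\beta\zeta^2-\gamma s\bar\zeta$ vanishes on four real lines, spanned by $(0,1)$ and $(\gamma\omega^j,\alpha\beta)$. Its real and imaginary parts meet transversally there. So $f$ has eight nondegenerate zeros $\pm n_1,\dots,\pm n_4$. The $n_k$ satisfy one linear relation, all of whose coefficients are nonzero.

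Write $m_k=m(n_k)=a_kb_k^*$ with unit vectors $a_k,b_k$. Any three of the $m_k$ are independent over $\CC$. The $a_k$ are proportional to $(1,0)$ and $(\alpha,\gamma\omega^j)$, and the $b_k$ to $(0,1)$ and $(\gamma\omega^{-j},\beta)$. So the $a_ka_k^*$ form a basis of the Hermitian $2\times2$ matrices, and so do the $b_kb_k^*$.

The kernel of $W(n_k)$ is spanned by $y_k=(a_k,-b_k)$. By Lemma \ref{lemma: local}, the conditions on $W'$ at $n_k$ are
\begin{equation}\label{equation: conditions}
W'(n_k)y_k=0,\qquad y_k^*W'(n)y_k\in\RR\,(1-n\cdot n_k).
\end{equation}
The map $W$ is fixed by $n\mapsto-n$ followed by conjugation with $\diag(I,-I)$. So we may treat even and odd $W'$ separately, and for these the conditions at $-n_k$ follow from those at $n_k$. Write $W'=\left(\begin{smallmatrix}P&R\\R^*&S\end{smallmatrix}\right)$.

\emph{Even case: $P,S$ are constant and $R$ is linear.} The first condition reads $Pa_k=R(n_k)b_k$ and $Sb_k=R(n_k)^*a_k$. So $r_k:=a_k^*Pa_k=b_k^*Sb_k$. Put $B(n,n')=\re\tr(m(n)^*R(n'))$. The second condition reads $B(n_k,n)=r_k\,n_k\cdot n$. The relation among the $n_k$ forces all $r_k$ to equal one number $r$, so $P=S=rI$.

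After subtracting $rW$, we have $P=S=0$ and $B=0$. Then $R(n_k)=\lambda_k\adj(m_k)^*$, and the relation forces all $\lambda_k$ to equal one number $\lambda$. Now $0=B(n,n)=2\re(\bar\lambda\det m(n))$, so $\lambda=0$. The even part of $\calS(W)$ is $\RR W$.

\emph{Odd case: $P,S$ are linear and $R$ is constant.} The first condition reads $P(n_k)a_k=Rb_k$ and $S(n_k)b_k=R^*a_k$. It requires the linear form $r(n)=\tr(m(n)^*R)$ to be real. It is then solved by
\[
P=Rm^*+mR^*-rI,\qquad S=R^*m+m^*R-rI .
\]
This solution is unique, because the matrices $I-a_ka_k^*$ are independent, as are the $I-b_kb_k^*$.

Take matrix entries in orthonormal bases beginning with $a_k$ and $b_k$. Since $\re m_{11}(n)=n\cdot n_k$, expanding gives
\[
y_k^*W'(n)y_k=-2R_{11}(1-n\cdot n_k)-2\re\big(\bar R_{22}\,m_{22}(n)\big).
\]
Up to a phase, $m_{22}$ is the differential of $\det m$ at $n_k$, which is onto $\CC$. So the second condition says $R_{22}=0$, that is, $\tr(R\adj m_k)=0$. This holds for all $k$ exactly when $R=\rho\diag(\alpha,-\beta)$ with $\rho\in\CC$. Then $r(n)=\rho(\alpha^2-\beta^2)\bar\zeta$, which is real exactly when $\rho=0$ or $\alpha=\beta$.

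This determines $\calS(W)$. If $\rho\ne0$, the upper right block of an element of $\calS(W)$ is invertible at $\zeta=0$. So $\calS(W)$ contains no nonzero square, and $W$ is bi-optimal.
\end{proof}

\end{document}
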